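\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Wilson loop diagrams and non-negative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agarwala and Marin-Amat proved that every well defined planar Wilson loop diagram defines a positroid. We give a short proof by reading an integer matrix off the diagram and expanding the wedge product of its rows. All terms have the same sign, and the terms that survive give exactly the bases of the matroid. No structure theory of matroids or positroids is used. The same calculation proves their extension to diagrams whose crossings lie in exact subdiagrams, and one Pl\"ucker relation shows that no other crossings are possible.
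\end{abstract}

\maketitle

\tableofcontents

Scattering amplitudes in planar $N=4$ super Yang--Mills theory can be computed from a Wilson loop in twistor space \cite{MS}. At tree level, each term is indexed by a polygon with $n$ vertices and $k$ propagators joining pairs of its edges. Such a diagram prescribes the non-zero entries of a $k\times n$ matrix, and hence a matroid. To compare these terms with the Amplituhedron \cite{AT}, one needs to know when the matroid is a positroid, that is, when it can be realized with all maximal minors non-negative.

Agarwala and Marin-Amat showed that planarity is sufficient \cite[Corollary 3.39 and Theorem 3.23]{AM}, and that crossings inside exact subdiagrams do no harm \cite[Theorem 3.41]{AM}. Their proof determines the connected components, cyclic flats and flacets of the matroid. It then applies two theorems of Ardila, Rinc\'on and Williams, which recognize a positroid from its components and its flacets \cite[Proposition 5.6 and Theorem 7.6]{ARW}. Working in the same matroidal framework, Marcott extended the planar result to non-crossing minimal presentations of transversal matroids \cite{Marcott}, and Agarwala, Delaney and Yeats extended it to a class of generalized diagrams \cite[Corollary 5.22]{ADY}.

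In this paper, we write the matrix down instead. Number the $2k$ ends of the propagators around the polygon, and give the end $t$ on edge $i$ the vector $u_t=e_i+te_{i+1}$. The propagator with ends $a<b$ receives the row $u_a\pm u_b$, where the sign is the parity of the number of propagators nested inside it. A count of inversions shows that this matrix is a non-negative realization, Theorem \ref{planar}. The whole proof consists of that count and Lemma \ref{ends}. It treats connected and disconnected diagrams alike, and it uses only the rules of the wedge product. Replacing the row of a propagator by a Vandermonde block gives the non-planar result, Theorem \ref{crossing}. We also prove its converse, Theorem \ref{converse}, from which the criterion for disconnected diagrams follows, Corollary \ref{disconnected}.

The ingredients have precedents. The nesting sign, and the ordering of the ratios of entries along an edge, are among the sign rules for the domino matrices of BCFW cells. These matrices were proposed by Karp, Williams, Zhang and Thomas \cite[Appendix A]{KWZ}, and the rules were completed and proved by Even-Zohar, Lakrec and Tessler \cite[Section 2.2]{ELT}. Domino matrices have additional entries, and their non-negativity is established by a recursive construction. The $2\times2$ minors of neighboring ends also appear in the Wilson loop integrand \cite{HS}. Lemma \ref{ends} is a cyclic version of the piecewise linear case of the Schoenberg--Whitney theorem \cite{SW}, and the twist by $(-1)^{k-1}$ is standard \cite{Postnikov}. The inversion count is an explicit form of the fact that non-crossing direct sums preserve positroids \cite{ARW}. Finally, Theorem \ref{converse} is closely related to Marcott's result that a transversal positroid presented by sets of equal size has a non-crossing minimal presentation \cite[Section 6]{Marcott}, and we claim no priority for its statement. What we contribute is the direct argument, and none of these results is assumed in it.

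Section \ref{diagrams} fixes the conventions for diagrams, and Section \ref{matroids} those for matroids. Section \ref{main} contains the proofs, beginning with the planar case in Section \ref{planarsection}. Section \ref{future} lists two questions that the construction suggests.

\section{Wilson loop diagrams and their ends}\label{diagrams}

This section recalls the diagrams of \cite{AM} and explains how we draw them. Place the vertices $[n]=\{1,\dots,n\}$ counterclockwise on a circle. Edge $i$ is the arc from vertex $i$ to vertex $i+1$, with indices taken modulo $n$. We identify an edge with its two vertices when convenient.

\begin{dfn}
A \emph{Wilson loop diagram} $W=(\fP,[n])$ is a collection $\fP$ of $k$ \emph{propagators}, each a pair of edges $p=(i,j)$ with $i<j$. The \emph{support} of $p$ is $V_p=\{i,i+1,j,j+1\}$, and $V_P=\bigcup_{p\in P}V_p$ for $P\subseteq\fP$. The diagram is \emph{well defined} if
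\begin{equation}\label{welldefined}
|V_P|\geq |P|+3\qquad\text{for every non-empty }P\subseteq \fP .
\end{equation}
A non-empty set $P$ is \emph{exact} if equality holds. Propagators $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$. The diagram is \emph{planar} if no two propagators cross.
\end{dfn}

All diagrams below are well defined. In particular, each $V_p$ has four elements, and two propagators share at most one edge.

Draw each propagator as a straight chord between interior points of its two edges, called its \emph{ends}. If several propagators use edge $i$, list them in the order in which their other edges occur in $i+1,i+2,\dots,i-1$, and place their ends along edge $i$ in the reverse order. Chords that share an edge are then disjoint, so two chords meet exactly when the propagators cross. Number the ends $1,\dots,2k$ counterclockwise, starting from vertex $1$.

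\begin{eg}\label{running}
The diagram $W=(\{(2,4),(4,7),(5,7)\},[8])$ of \cite[Example 3.2]{AM} has chords with ends $\{1,2\}$, $\{3,6\}$ and $\{4,5\}$. In the picture, vertex $v$ is labeled $Z_v$.
\[
\begin{tikzpicture}
\draw (0,0) circle (1.6);
\foreach \v in {1,...,8}{
 \fill ({45+45*\v}:1.6) circle (1.6pt);
 \node at ({45+45*\v}:2.05) {$Z_{\v}$};}
\draw[thick] (157:1.6)--(240:1.6);
\draw[thick] (255:1.6)--(30:1.6);
\draw[thick] (292:1.6)--(15:1.6);
\foreach \num/\ang in {1/157,2/240,3/255,4/292,5/15,6/30}{
 \node at (\ang:1.78) {\scriptsize $\num$};}
\end{tikzpicture}
\]
\end{eg}

\section{The matroid of a diagram}\label{matroids}

Very little matroid theory is needed, and this section collects it. A \emph{transversal} of a family of $k$ sets is a set of $k$ distinct representatives, one from each. Hall's theorem \cite{Hall} states that a transversal exists if and only if any $r$ sets of the family have at least $r$ elements in their union, for every $r$.

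\begin{dfn}\label{matroiddef}
The matroid $M(W)$ has ground set $[n]$, and its bases are the transversals of $(V_p)_{p\in\fP}$.
\end{dfn}

Bases exist by \eqref{welldefined}. By Hall's theorem, they are the $k$-sets $B$ such that every $U\subseteq B$ meets at least $|U|$ supports, which is the description in \cite[Theorem 3.6]{AM}. They also index the non-zero maximal minors of a matrix whose row $p$ has generic entries on $V_p$ and zeros elsewhere, since distinct permutations contribute distinct monomials to a minor. We compare this with the matrices obtained from twistors in Section \ref{twistorsection}.

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $B=\{v_1<\dots<v_k\}$, put $e_B=e_{v_1}\wedge\dots\wedge e_{v_k}$. If $\cA$ is a $k\times n$ matrix, its minor $\Delta_B(\cA)$ on the columns $B$ is the coefficient of $e_B$ in the wedge product of its rows.

\begin{dfn}
A real $k\times n$ matrix $\cA$ \emph{realizes} $M(W)$ if $\Delta_B(\cA)\neq0$ exactly when $B$ is a basis. The matroid is a \emph{positroid} if it has a realization with all $\Delta_B(\cA)\geq0$.
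\end{dfn}

\section{From Wilson loop diagrams to positroids}\label{main}

We first prove the main theorem, on planar diagrams. The later subsections treat crossings, disconnected diagrams and twistors, and the main theorem does not depend on them.

\subsection{Planar diagrams}\label{planarsection}

Put $e_{n+1}=(-1)^{k-1}e_1$. To the end $t$ on edge $i$, assign the vector
\[ u_t=e_i+t\,e_{i+1}. \]
For a set of ends $T=\{t_1<\dots<t_r\}$, write $u_T=u_{t_1}\wedge\dots\wedge u_{t_r}$. We say that $T$ \emph{matches} $B\subseteq[n]$ if some bijection $T\to B$ sends each end to a vertex of its edge. Thus $B$ is a basis of $M(W)$ exactly when it is matched by a set consisting of one end of each propagator.

\begin{lem}\label{ends}
Let $T$ be a set of $k$ ends. The coefficient of $e_B$ in $u_T$ is positive if $T$ matches $B$, and zero otherwise.
\end{lem}

\begin{proof}
If three ends of $T$ lie on one edge, then $u_T=0$ and $T$ matches nothing. Otherwise, group the factors of $u_T$ by edge. If edge $i$ carries one end $t$ of $T$, or two ends $s<t$, it contributes
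\[ e_i+t\,e_{i+1}\qquad\text{or}\qquad u_s\wedge u_t=(t-s)\,e_i\wedge e_{i+1}. \]
Multiplying out gives one term for each way of picking, on every edge, as many of its vertices as it has ends in $T$. Each term is a positive multiple of a product $e_{v_1}\wedge\dots\wedge e_{v_k}$ with $v_1\leq\dots\leq v_k\leq n+1$. This product vanishes if a vertex is picked twice. Otherwise it is $+e_B$, where $B$ is the set of picked vertices: when $v_k=n+1$, moving the last factor to the front cancels the sign in $e_{n+1}$. Such a choice exists for $B$ exactly when $T$ matches $B$.
\end{proof}

\begin{thm}\label{planar}
If $W$ is a well defined planar Wilson loop diagram, then $M(W)$ is a positroid. Explicitly, let $a_p<b_p$ be the ends of $p$, and number the propagators so that $a_1<\dots<a_k$. Let $d_p$ be the number of propagators nested in $p$, that is, with both ends between $a_p$ and $b_p$. Then the matrix $\cA$ with rows
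\[ A_p=u_{a_p}+(-1)^{d_p}\,u_{b_p} \]
realizes $M(W)$ and has non-negative maximal minors.
\end{thm}

\begin{proof}
A term in the expansion of $A_1\wedge\dots\wedge A_k$ chooses an end $t_p\in\{a_p,b_p\}$ for each $p$. For $p<q$, planarity gives either $a_p<b_p<a_q<b_q$ or $a_p<a_q<b_q<b_p$. Hence $t_p>t_q$ exactly when $t_p=b_p$ and $q$ is nested in $p$. The sequence $(t_1,\dots,t_k)$ therefore has $\sum_{p:\,t_p=b_p}d_p$ inversions, and the sign of sorting it cancels the sign of the term. So
\begin{equation}\label{expansion}
A_1\wedge\dots\wedge A_k=\sum_T u_T,
\end{equation}
where $T$ runs over the sets consisting of one end of each propagator. By Lemma \ref{ends}, $\Delta_B(\cA)$ is positive if one of these sets matches $B$, that is, if $B$ is a basis. It is zero otherwise.
\end{proof}

\begin{eg}
For the diagram of Example \ref{running}, the rows are $u_1+u_2$, $u_3-u_6$ and $u_4+u_5$:
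\[
\cA=\begin{pmatrix}
0&1&1&1&2&0&0&0\\
0&0&0&1&3&0&-1&-6\\
0&0&0&0&1&4&1&5
\end{pmatrix}.
\]
For instance, $\Delta_{278}=1$, $\Delta_{457}=2$ and $\Delta_{678}=0$.
\end{eg}

\subsection{Diagrams with crossing propagators}

The same calculation applies to a non-planar diagram once propagators that cross are handled together. The next theorem contains \cite[Theorem 3.41]{AM}, which assumes that each set of crossing propagators extends to an exact set.

\begin{thm}\label{crossing}
Let $W$ be well defined, and suppose that any two crossing propagators lie in a common exact set. Then $M(W)$ is a positroid.
\end{thm}

\begin{proof}
Form the graph on $\fP$ that joins crossing propagators, and call its connected components \emph{clusters}. Let $T_R$ be the set of ends of a cluster $R$, and order the clusters by their least ends. The chords of two different clusters form disjoint connected subsets of the disc, so their ends cannot interleave. It follows that, if $R$ precedes $R'$, no end of $R$ lies between two ends of $R'$. For $t\in T_R$, let $d(t)$ be the sum of $|R'|$ over the later clusters $R'$ whose ends are less than $t$.

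Build $\cA$ by listing, for each cluster $R$ in order, the $|R|$ rows
\[ \sum_{t\in T_R}(-1)^{d(t)}\,t^{m}\,u_t,\qquad m=0,1,\dots,|R|-1. \]
Their wedge product is the sum of $\nu(S)\,(-1)^{\sum_{t\in S}d(t)}\,u_S$ over the subsets $S\subseteq T_R$ of size $|R|$, where $\nu(S)>0$ is the Vandermonde determinant of $S$. Choose one such $S$ for each cluster, and concatenate them. Each chosen end $t$ is followed by exactly $d(t)$ smaller ends, so the signs cancel as before. The wedge product of all rows is therefore a positive combination of the $u_T$ with $|T\cap T_R|=|R|$ for every $R$. These $T$ include all sets consisting of one end of each propagator. By Lemma \ref{ends}, all maximal minors of $\cA$ are non-negative, and those indexed by bases are positive.

Now let $B$ be a $k$-set that is not a basis. By Hall's theorem, some $Q\subseteq\fP$ satisfies $|V_Q\cap B|<|Q|$. Take $Q$ maximal. If an exact set $P$ meets $Q$, then \eqref{welldefined} gives
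\[ |V_P\setminus V_Q|\leq|V_P|-|V_{P\cap Q}|\leq |P\setminus Q|. \]
Thus $|V_{P\cup Q}\cap B|<|P\cup Q|$, and maximality forces $P\subseteq Q$. By the hypothesis on crossings, $Q$ is a union of clusters. The $|Q|$ rows belonging to these clusters vanish outside $V_Q$, so they use fewer than $|Q|$ columns of $B$. Hence $\Delta_B(\cA)=0$.
\end{proof}

\subsection{The converse, and disconnected diagrams}

We next show that the hypothesis of Theorem \ref{crossing} is necessary. We use the three term Pl\"ucker relation: if $|S|=k-2$, and $x,y,x',y'\notin S$ are distinct and occur in this cyclic order, then
\begin{equation}\label{plucker}
\Delta_{Sxx'}\,\Delta_{Syy'}=\Delta_{Sxy}\,\Delta_{Sx'y'}+\Delta_{Sxy'}\,\Delta_{Sx'y}.
\end{equation}
Here $Sxy$ abbreviates the set $S\cup\{x,y\}$, and columns are always taken in increasing order.

\begin{thm}\label{converse}
If $W$ is well defined and $M(W)$ is a positroid, then any two crossing propagators lie in a common exact set.
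\end{thm}

\begin{proof}
Suppose that $p$ and $q$ cross and lie in no common exact set. We claim that, after possibly exchanging $p$ and $q$,
\begin{equation}\label{oneside}
\text{if $Q$ is exact and $q\in Q$, then $V_Q$ contains neither edge of $p$.}
\end{equation}
If not, there are exact sets $P\ni p$ and $Q\ni q$ such that $V_P\cap V_Q$ contains an edge of $p$ and an edge of $q$. These edges are different, so $|V_P\cap V_Q|\geq3$. Together with \eqref{welldefined}, this gives $|V_P\cap V_Q|\geq|P\cap Q|+3$, whether or not $P\cap Q$ is empty. Then $|V_{P\cup Q}|\leq|P\cup Q|+3$, so $P\cup Q$ is exact, a contradiction.

Let $E$ and $E'$ be the edges of $p$. Consider the family of $k$ sets
\[ E\setminus V_q,\qquad E'\setminus V_q,\qquad V_r\setminus V_q\quad(r\neq p,q). \]
For $R\subseteq\fP\setminus\{p,q\}$, we have
\[ |V_{R\cup\{q\}}|\geq|R|+4,\qquad |V_{R\cup\{q\}}\cup E|\geq|R|+5,\qquad |V_{R\cup\{p,q\}}|\geq|R|+6. \]
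The first inequality is \eqref{welldefined}. The second follows from the first and \eqref{oneside}, and holds equally for $E'$. The third holds because $R\cup\{p,q\}$ is not exact. Subtracting $|V_q|=4$ from each gives Hall's condition for the family. So there is a transversal $S\cup\{x,x'\}$ disjoint from $V_q$, in which $x\in E$, $x'\in E'$, and $S$ represents the propagators other than $p$ and $q$.

Choose vertices $y$ and $y'$, one on each edge of $q$. Since $p$ and $q$ cross, we may label them so that the cyclic order is $x,y,x',y'$. The sets $Sxy$ and $Sx'y'$ are bases, while $Sxx'$ is not, as it misses $V_q$. In a non-negative realization, the left side of \eqref{plucker} would be zero and the right side positive.
\end{proof}

As a consequence, we recover \cite[Theorem 3.23]{AM}.

\begin{cor}\label{disconnected}
Let $W$ be well defined, and let $\fP=P_1\amalg\dots\amalg P_m$ with the supports $V_{P_i}$ pairwise disjoint. Write $W_i=(P_i,V_{P_i})$, with the induced cyclic order. Then $M(W)$ is a positroid if and only if every $M(W_i)$ is a positroid and no propagators from different parts cross.
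\end{cor}

\begin{proof}
A set $P$ that meets two parts has $|V_P|\geq|P|+6$, so every exact set lies in a single part. Within $P_i$, crossings and exact sets are the same in $W_i$ as in $W$. Apply Theorems \ref{crossing} and \ref{converse} to $W$ and to each $W_i$.
\end{proof}

\subsection{Twistors}\label{twistorsection}

For completeness, we check that Definition \ref{matroiddef} gives the matroid that comes from the Feynman rules. Take momentum twistors $Z=(Z_*,Z_1,\dots,Z_n)$ in $\R^4$ such that $\{Z_v\}_{v\in V_p}$ is a basis for every $p$. Up to scaling its rows, the matrix $\cM(W(Z))$ of \cite{AM} is defined as follows: row $p$ vanishes outside $V_p$ and lists the coefficients of $Z_*$ in this basis.

\begin{prop}\label{twistors}
Let $W$ be well defined. Every realization $\cA$ of $M(W)$ whose row $p$ vanishes outside $V_p$, for all $p$, equals $\cM(W(Z))$ for some $Z$. Moreover, $\cM(W(Z))$ realizes $M(W)$ for all $Z$ outside a proper algebraic subset.
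\end{prop}

\begin{proof}
By \eqref{welldefined} and Hall's theorem, any three vertices are avoided by some basis. Hence $\ker\cA$ projects onto any three coordinates, and generic vectors $z_1,z_2,z_3\in\ker\cA$ remain independent when restricted to each $V_p$. Choose $z_4$ with $\cA z_4=(1,\dots,1)^T$. Row $p$ annihilates $z_1,z_2,z_3$ but not $z_4$, so all four vectors are independent on $V_p$. Let $Z_1,\dots,Z_n$ be the rows of the matrix with columns $z_1,\dots,z_4$, and let $Z_*=(0,0,0,1)$. Then $\sum_v\cA_{pv}Z_v=Z_*$ for every $p$, as required.

The minors of $\cM(W(Z))$ are rational functions of $Z$. Those not indexed by bases vanish identically. The others do not, by the first statement applied to a matrix with generic entries on the supports.
\end{proof}

In particular, the matrix of Theorem \ref{planar} is attained by real twistors.

\begin{rmk}
The results of \cite[Section 3]{AM} take a diagram to be admissible when $M(W)$ is a positroid, as does later work \cite{AFY}, and this is the property proved above. Read literally, \cite[Definitions 1.8 and 1.11]{AM} also ask that the $n\times4$ matrix with rows $Z_1,\dots,Z_n$ have positive maximal minors. That cannot be arranged in general. The product of $\cM(W(Z))$ with this matrix has rank at most one, whereas for $k=4$ the Cauchy--Binet formula would make its determinant positive.
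\end{rmk}

\section{Future work}\label{future}

The construction leaves two questions that we have not addressed.

\begin{enumerate}
\item The proof of Theorem \ref{planar} is unchanged if the weights $t$ in the vectors $u_t$ are replaced by any positive numbers that increase along each edge, and each $u_t$ is rescaled by a positive number. This gives an open set of non-negative realizations among the matrices with the prescribed supports. Does it map onto the whole positroid cell?
\item Not every transversal positroid has a non-crossing minimal presentation \cite{MN}. Which of the others admit a realization by blocks, like the one in Theorem \ref{crossing}?
\end{enumerate}

\end{document}
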